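\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Lsys{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}

\title{The optimal exponent for a square-independent system of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gowers and Wolf discovered that averages over square-independent systems of linear forms on $\F_p^n$ are controlled by the $U^2$-norm, and Manners obtained a bound of the form $\|f\|_{U^2}^{1/N}$. We study the best $N$ for each individual system. Up to a factor depending only on the number $m$ of forms, it equals the stability exponent of a simple functional equation, and it is polynomially related to the length of the shortest proof that this equation has no non-zero solution.

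For $2d$ forms in general position in $d$ variables we evaluate $N$ up to a constant: it is the least size of an integer polynomial that distinguishes the system from its Gale dual. In particular, for almost every system of six forms in three variables, $N$ has order exactly $(\log p)^{1/5}$. For the systems in the theorem of Gowers and Wolf we also reduce the dependence on $m$ from $m^{O(m^3)}$ to $m^{O(\sqrt m)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $G=\F_p^n$, and let $\Lsys$ be a system of $m\ge2$ linear forms $L_i(x)=\sum_{u=1}^da_{iu}x_u$ over $\F_p$. After deleting redundant variables we may assume that the forms span a space of dimension $d$, so that $d\le m$. For complex-valued functions $f_1,\dots,f_m$ on $G$, put
\[\Lambda(f_1,\dots,f_m)=\E_{x\in G^d}\prod_{i=1}^mf_i(L_i(x)).\]
The system has \emph{Cauchy--Schwarz complexity} (CS-complexity) at most $t$ if, for each $i$, the other forms can be split into $t+1$ classes, none of which has $L_i$ in its span. It is \emph{square-independent} if the $m$ matrices $(a_{iu}a_{iv})_{u,v}$ are linearly independent. All our systems will be square-independent.

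The main theorem of Gowers and Wolf \cite{GW1} says that if such a system has CS-complexity at most 2, then $\Lambda(f,\dots,f)$ is small whenever $f$ is bounded and $\|f\|_{U^2}$ is small enough. Their bound was of tower type, and they later made it doubly exponential \cite{GW2}. The assumption on CS-complexity was removed in \cite{GW3,HHL}.

Manners \cite{M1,M2} then found that the dependence is polynomial. Let us define the \emph{exponent} $N=N(\Lsys)\ge1$ to be the least number such that
\[|\Lambda(f_1,\dots,f_m)|\le\min_i\|f_i\|_{U^2}^{1/N}\]
for every $n$ and all 1-bounded functions $f_i$. By telescoping, a set $A$ of density $\alpha$ then satisfies $|\Lambda(A,\dots,A)-\alpha^m|\le m\|A-\alpha\|_{U^2}^{1/N}$. Theorem 1.1.5 of \cite{M2} gives
\begin{equation}\label{manners}
N\le(m\log 10L)^{O(m^3)}
\end{equation}
if the coefficients are represented by integers of modulus at most $L$. In the other direction, \cite{M1} contains special systems of six forms in three variables with $N\ge c\log p$, and asks how generally a dependence on the coefficients is necessary.

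These results concern the worst case. They do not tell us the exponent of a given system, or of a typical one, and that is the problem we consider here.

The obstruction to uniformity is easy to describe. Consider the following equations for functions $\psi_1,\dots,\psi_m:\F_p\to\F_p$:
\begin{align}
\psi_i(x+y)-\psi_i(x)-\psi_i(y)&=0,\tag{A}\\
\textstyle\sum_ia_{iv}\psi_i(a_{iu}x)&=0.\tag{B}
\end{align}
An \emph{instance} is one such equation, for a particular $(i,x,y)$ or $(u,v,x)$. If every instance holds, then $\psi_i(x)=c_ix$ by (A), and $c_i=0$ by (B) and square-independence. Define the \emph{length} $\ell=\ell(\Lsys)$ to be the least number such that, for each $i$, some $\ell$ instances already imply that $\psi_i(1)=0$. Manners \cite{M2} proposed the heuristic that exponents should reflect the lengths of elementary proofs. Our first result makes this precise in both directions.

\begin{theorem}\label{main1}
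There are positive constants $c_m$ and $C_m$ such that every square-independent system of $m$ forms over any $\F_p$ satisfies
\[c_m\,\ell^{1/(2md+1)}\le N\le C_m\,\ell.\]
If the CS-complexity is at most 2, one can take $C_m=m^{O(\sqrt m)}$.
\end{theorem}

Thus, for fixed $m$, a family of systems has bounded exponent if and only if it has bounded length. By repeated doubling, $\psi_i(a_{iu})=a_{iu}\psi_i(1)$ follows from $O(\log2L)$ instances, so $\ell=O(m^2\log 2L)$. For the systems of \cite{GW1}, the bound \eqref{manners} therefore becomes $m^{O(\sqrt m)}\log2L$.

We shall deduce Theorem \ref{main1} from Theorem \ref{equiv}, which identifies $N$, up to a constant factor, with a purely combinatorial quantity. That quantity can be evaluated in the first interesting case. Say that $\Lsys$ is in \emph{general position} if any $d$ of its forms are independent. If $m<2d$, such a system has CS-complexity at most 1 and $N=1$. Suppose, then, that $m=2d$. Changing variables and rescaling the forms does not affect $N$, so we may assume that the system is in the \emph{normal form}
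\[L_u=x_u,\qquad L_{d+i}=\sum_ub_{iu}x_u\qquad(1\le u,i\le d),\]
where the first row and column of the matrix $b$ consist of 1s. General position means that all minors of $b$ are non-zero. The same is then true of the inverse transpose $(c_{iu})$ of $b$. Rescaling its rows and columns gives the \emph{Gale dual} $b^*$ of $b$ (see \cite{EP}):
\[b^*_{iu}=\frac{c_{iu}c_{11}}{c_{i1}c_{1u}}.\]
The map $b\mapsto b^*$ is an involution. We ignore the first row and column, and regard $b$ and $b^*$ as points of $\F_p^r$ with $r=(d-1)^2$.

Let $\cP_k$ be the set of integer polynomials in $r$ variables that have degree less than $k$ in each variable and coefficients of modulus less than $2^k$. Let $\sigma(\Lsys)$ be the least $k$ for which some $P\in\cP_k$ vanishes at exactly one of $b$ and $b^*$.

\begin{theorem}\label{main2}
Every square-independent system of $2d$ forms in general position in $d$ variables satisfies $c_d\,\sigma(\Lsys)\le N(\Lsys)\le C_d\,\sigma(\Lsys)$.
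\end{theorem}

\begin{corollary}\label{typical}
Let $d\ge3$. All but a proportion $O_d(p^{-1/3})$ of the systems of $2d$ forms in $d$ variables over $\F_p$ are square-independent and satisfy
\[c_d(\log p)^{1/((d-1)^2+1)}\le N\le C_d(\log p)^{1/((d-1)^2+1)}.\]
\end{corollary}

For six forms in three variables the typical exponent is therefore $(\log p)^{1/5}$, up to a constant. Deleting forms cannot increase $N$, so the lower bound holds for almost every system with $2d\le m\le d(d+1)/2$ as well.

\section{Uniformity norms and approximate solutions}

Here is the combinatorial quantity mentioned above.

\begin{definition}
Let $K\ge2$. Functions $\psi_1,\dots,\psi_m:G\to G$ form a \emph{$K$-approximate solution} if, for all $i,u,v$, the left-hand sides of \textup{(A)} and \textup{(B)} each take at most $K$ values as $x$ and $y$ range over $G$. The \emph{stability exponent} $M=M(\Lsys)$ is the least $M\ge1$ such that $|\psi_i(G)|\le K^M$ for all $i$, $n$ and $K$ and every $K$-approximate solution.
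\end{definition}

\begin{theorem}\label{equiv}
Every square-independent system satisfies $M/6m^2\le N\le C_mM$. If the CS-complexity is at most 2, one can take $C_m=m^{O(\sqrt m)}$.
\end{theorem}

We shall use four standard results, all of which are in \cite[Chapters 2 and 6]{TV}. In them, $0<\alpha\le1/2$.
\begin{itemize}
\item \emph{Covering.} If $E$ is a non-empty subset of a finite Abelian group $Z$, then $Z=T+E-E$ for some $T$ with $|T|\le|Z|/|E|$.
\item \emph{Pl\"unnecke--Ruzsa.} If $|\Gamma-\Gamma|\le K|\Gamma|$, then $|k\Gamma-l\Gamma|\le K^{k+l}|\Gamma|$.
\item \emph{Balog--Szemer\'edi--Gowers.} A set of size at most $s$ with at least $\alpha s^3$ additive quadruples has a subset $\Gamma$ with $|\Gamma|\ge\alpha^{O(1)}s$ and $|\Gamma-\Gamma|\le\alpha^{-O(1)}|\Gamma|$.
\item \emph{Paths.} A bipartite graph of density at least $\alpha$ on $X\cup Y$ has subsets $X'\subset X$ and $Y'\subset Y$, of density at least $\alpha^{O(1)}$, such that every $x\in X'$ is joined to every $y\in Y'$ by at least $\alpha^{O(1)}|X||Y|$ walks of length three.
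\end{itemize}

\begin{lemma}\label{easy}
\textup{(i)} $M\le\ell$.

\textup{(ii)} If a function $\psi_i$ in a $K$-approximate solution is constant on a set of density $\alpha>0$, then $|\psi_i(G)|\le K^2/\alpha$.
\end{lemma}

\begin{proof}
(i) By linear algebra, $\psi_i(1)$ is identically equal to a linear combination of the left-hand sides of $\ell$ instances. The identity holds for $G$-valued functions too. Apply it to the functions $x\mapsto\psi_l(xh)$, where $h\in G$. As $h$ varies, each of the $\ell$ terms takes at most $K$ values, so $\psi_i(h)$ takes at most $K^\ell$.

(ii) Call the set $E$, and write $G=T+E-E$ with $|T|\le1/\alpha$. If $x+e'=t+e$, then two uses of (A) show that $\psi_i(x)-\psi_i(t)$ lies in a fixed set of size at most $K^2$.
\end{proof}

Next we fix our analytic notation. Let $\omega=e^{2\pi i/p}$, $\hat f(\xi)=\E_xf(x)\omega^{-\xi\cdot x}$ and $\partial_hf(x)=f(x+h)\overline{f(x)}$. Then $\|f\|_{U^j}^{2^j}=\E\,\partial_{h_1}\cdots\partial_{h_j}f(x)$ and $\|f\|_{U^2}^4=\sum_\xi|\hat f(\xi)|^4$. By Parseval's identity, if $F_h(x)=f(x+h)\overline{g(x)}$, then
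\begin{equation}\label{parseval}
\E_h|\widehat{F_h}(\xi)|^2=\sum_\theta|\hat f(\theta+\xi)|^2|\hat g(\theta)|^2.
\end{equation}

A \emph{cylinder product} on $G^j$ is a product of 1-bounded functions of $y=(y_1,\dots,y_j)$, each of which is independent of at least one coordinate. Let $\|\cdot\|_*$ be the norm whose unit ball is the convex hull of the cylinder products, and put
\[\|g\|_{(j)}=\|g(y_1+\dots+y_j)\|_*.\]
Both norms are submultiplicative and dominate the supremum norm. Moreover, $\|g\|_{(j)}$ does not increase under conjugation or under a substitution $x\mapsto ax+z$ with $a\in\F_p$. Applying the Cauchy--Schwarz inequality $j$ times gives $|\E wg|\le\|w\|_{U^j}\|g\|_{(j)}$, and a Fourier expansion gives $|\E wg|\le\|\hat w\|_\infty\|g\|_{(2)}$.

The \emph{dual function} at $i$ of the functions $f_k$, $k\ne i$, is
\[R_i(x)=\E_{v\in G^d:\,L_i(v)=x}\prod_{k\ne i}f_k(L_k(v)).\]
It satisfies $\Lambda(f_1,\dots,f_m)=\E f_iR_i$.

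\begin{lemma}\label{dual}
We have $\|R_i\|_{(j)}\le\prod_{k\ne i}\|f_k\|_{(j)}$. If the CS-complexity is at most $t$, then also $\|R_i\|_{(t+1)}\le\prod_{k\ne i}\|f_k\|_\infty$.
\end{lemma}

\begin{proof}
If $v_1,\dots,v_j\in\F_p^d$ satisfy $L_i(v_s)=1$, then
\[R_i(y_1+\dots+y_j)=\E_{z:\,L_i(z)=0}\prod_{k\ne i}f_k\Bigl(L_k(z)+\sum_sL_k(v_s)y_s\Bigr).\]
For the first claim, take all the $v_s$ equal. For the second, choose $v_s$ so that every form in the $s$th class vanishes on it.
\end{proof}

We shall also use the \emph{tensor power trick}. The quantities $\Lambda$, $\|f\|_{U^2}$, $\|f\|_2$ and $\|\hat f\|_\infty$ are multiplicative under tensor products, and $\|\cdot\|_{(j)}$ is submultiplicative. So to prove an inequality such as $|\Lambda|\le\|f_1\|_{U^2}^{1/C}$ for all $n$, it is enough to show, for all sufficiently small $\delta$ and all $n$, that $|\Lambda|\ge\delta$ implies $\|f_1\|_{U^2}\ge\delta^C$.

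Our last tool is a variant of \cite[Proposition 6.1]{G}. Call $\xi:E\to G$ \emph{$K$-nearly linear} if, for all $s$, $c$ and choices of signs, $\pm\xi(x_1)\pm\dots\pm\xi(x_s)$ takes at most $K^s$ values on the solutions in $E$ of $\pm x_1\pm\dots\pm x_s=c$. This property passes to subsets of $E$. Given a 1-bounded function $\beta$ on $G^2$, put
\[B_\beta(x,y)=\E_{x',y'}\beta(x'+x,y'+y)\overline{\beta(x',y'+y)\beta(x'+x,y')}\beta(x',y')
=\sum_\xi\mu_\beta(x,\xi)\omega^{\xi\cdot y}.\]
In each variable separately, $B_\beta$ is an average of autocorrelations of 1-bounded functions. Its Fourier coefficients in that variable are therefore non-negative, with sum at most 1. If $\beta(x,y)=f(x+y)$, then $\mu_\beta(x,\xi)=|\widehat{\partial_xf}(\xi)|^2$.

\begin{lemma}\label{nearly}
Let $\delta\le1/2$, and suppose that $\mu_\beta(x,\xi(x))\ge\delta$ for all $x$ in a set $E$ of density at least $\delta$. Then $\xi$ is $\delta^{-O(1)}$-nearly linear on a subset of $E$ of density at least $\delta^{O(1)}$.
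\end{lemma}

\begin{proof}
Let $F_y(x)=1_E(x)\omega^{-\xi(x)\cdot y}$. Then
\[\delta^2\le\E_{x,y}F_y(x)B_\beta(x,y)\le\E_y\|\widehat{F_y}\|_\infty\le\bigl(\E_y\|F_y\|_{U^2}^4\bigr)^{1/4}.\]
So the graph of $\xi$ has at least $\delta^8|G|^3$ additive quadruples. It therefore has a subset $\Gamma$ with $|\Gamma|\ge|G|/K$ and $|\Gamma-\Gamma|\le K|\Gamma|$, where $K=\delta^{-O(1)}$. Since $\Gamma$ is a graph, its translates by distinct points $(c,\theta)$ of an $s$-fold sum $\pm\Gamma\pm\dots\pm\Gamma$, with $c$ fixed, are disjoint. They lie in a set of size at most $K^{s+1}|\Gamma|$, so there are at most $K^{2s}$ of them.
\end{proof}

\section{The exponent of a general system}

\subsection{Stability is necessary}

We begin with the lower bounds, all of which come from one construction.

\begin{lemma}\label{example}
Let $\psi_i:E_i\to G$, where $E_i\subset G$. Suppose that for a proportion at least $\alpha$ of $h\in G^d$ we have $L_i(h)\in E_i$ for all $i$ and
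\begin{equation}\label{relation}
\sum_ia_{iv}\psi_i(L_i(h))=0\qquad(1\le v\le d).
\end{equation}
Then each $\psi_i$ is constant on a set of density at least $\alpha^{2N}$.
\end{lemma}

\begin{proof}
Define $f_i(x,y)=1_{E_i}(x)\omega^{\psi_i(x)\cdot y}$ on $G\times G$. Averaging over the second coordinates shows that $\Lambda(f_1,\dots,f_m)\ge\alpha$. Hence $\alpha^{2N}\le\|f_i\|_{U^2}^2\le\|\hat f_i\|_\infty$. But $|\hat f_i(\theta,\xi)|$ is at most the density of $\psi_i^{-1}(\xi)$.
\end{proof}

\begin{corollary}\label{lowerM}
$M\le4m^2N+2$.
\end{corollary}

\begin{proof}
For a $K$-approximate solution, $\psi_i(L_i(h))-\sum_u\psi_i(a_{iu}h_u)$ takes at most $K^{d-1}$ values. By (B), the vector of left-hand sides in \eqref{relation} therefore takes at most $K^{m(d-1)+d^2}\le K^{2m^2}$ values. Since the forms span, we can add constants to the $\psi_i$ so that its most popular value is zero. Now apply Lemma \ref{example} and Lemma \ref{easy}(ii).
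\end{proof}

The example in \cite{M1} exploits a relation that holds on a progression in $\F_p$ but not on the whole field. We shall generalize this idea using boxes of polynomials, like those of Konyagin and {\L}aba \cite{KL}. Let $b\in\F_p^r$, with $r\le m^2$, be any point such that each $a_{iu}$ is 0, 1 or a coordinate of $b$, and put $Y_k=\{P(b):P\in\cP_k\}$. A \emph{local solution of order $k$} is a tuple of functions $\psi_i:\F_p\to\F_p$ that satisfies (A) and (B) for all $x,y\in Y_k$. Local solutions form a vector space.

\begin{lemma}\label{local}
Fix $i$, and suppose that for each non-zero $x\in Y_{2k}$ there is a local solution of order $2k$ with $\psi_i(x)\ne0$. Then $N\ge c_mk$.
\end{lemma}

\begin{proof}
Let $s=\lceil\log_2d\rceil+2$. We may assume that $k\ge2s$. The hypothesis rules out $Y_{2k}=\F_p$, so $|Y_k|\ge2^k\ge4$.

Split the range of each exponent, and the binary digits of each coefficient, into two halves. This shows that $Y_{2k}$ lies in a sum of $2^{r+1}$ dilates of $Y_k$, so $\log|Y_{2k}|\le2^{r+1}\log|Y_k|$. By the pigeonhole principle there is $j\in[k,2k-s]$ such that $Y=Y_j$ and $Y''=Y_{j+s}$ satisfy
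\begin{equation}\label{growth}
\log(|Y''|/|Y|)=O_m(k^{-1}\log|Y|).
\end{equation}
Put $Y'=Y_{j+s-1}$, so that $Y'-Y'\subset Y''$. If $h\in Y^d$, then each $L_l(h)$ and all its partial sums lie in $Y'$. Hence every local solution of order $2k$ satisfies \eqref{relation} on $Y^d$.

Choose such a solution at random. For distinct $x,x'\in Y'$, the difference $\psi_i(x)-\psi_i(x')=\psi_i(x-x')$ is uniformly distributed. So we can fix a solution for which $\psi_i$ takes the same value at two random points of $Y'$ with probability at most $1/|Y'|+1/p\le2/|Y|$.

We now pass to a dense model, as in Ruzsa's modelling lemma. Let $q$ be large, and choose $G$ with $|Y''|^q\le|G|<p|Y''|^q$. A random linear map $\pi:\F_p^q\to G$ is injective on $(Y')^q$ with positive probability, so fix such a map. Let the $\psi_l$ act coordinatewise. A second random choice gives a linear map $\pi':\F_p^q\to G$ such that $\pi'\psi_i$ takes the same value at two random points of $(Y')^q$ with probability at most $2(2/|Y|)^q$.

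The functions $\pi'\psi_l\pi^{-1}$, defined on $\pi((Y')^q)$, satisfy \eqref{relation} on $\pi(Y^q)^d$. The square of the density of any fibre of the $i$th function is at most $2(2/|Y|)^q$. So Lemma \ref{example} gives
\[\bigl(p^{-1}(|Y|/|Y''|)^q\bigr)^{4dN}\le2(2/|Y|)^q.\]
Letting $q\to\infty$, we find that $4dN\log(|Y''|/|Y|)\ge\frac12\log|Y|$. The result follows from \eqref{growth}.
\end{proof}

\begin{corollary}\label{lowerl}
$\ell=O_m(N^{2md+1})$.
\end{corollary}

\begin{proof}
Let $b$ list all $r=md$ coefficients, and fix $i$. By Lemma \ref{local}, there are $k=O_m(N)$ and a non-zero $x\in Y_{2k}$ such that $\psi_i(x)$ is a linear combination of the instances that define local solutions of order $2k$. All arguments in these instances lie in $Y_{2k+1}$.

For each $y\in Y_{2k+1}$ fix a representation $y=\sum_\gamma P_\gamma b^\gamma$ with $P\in\cP_{2k+1}$. By repeated doubling, the equation $\psi_l(y)=\sum_\gamma P_\gamma\psi_l(b^\gamma)$ follows from $O_m(k^{r+1})$ instances of (A). Make this substitution in $\psi_i(x)$ and in all the defining instances. They become linear forms in the $O_m(k^r)$ quantities $\psi_l(b^\gamma)$, so the first is now a combination of only $O_m(k^r)$ of the others. Justifying the substitutions in just these forms, we derive $\psi_i(x)=0$ from $O_m(k^{2r+1})$ instances. Finally, multiplying all arguments by $x^{-1}$ takes instances to instances.
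\end{proof}

\subsection{Stability is sufficient}

We first treat the case in which all functions but one have quadratic structure. In this subsection implied constants are absolute. The index 1 can of course be replaced by any other.

\begin{lemma}\label{leveltwo}
If $f$ is 1-bounded and $\|g_i\|_{(3)}\le1$ for $i\ge2$, then
\[|\Lambda(f,g_2,\dots,g_m)|\le\|f\|_{U^2}^{c/m^2M}\]
for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Suppose that the left-hand side is at least $\delta$, where $\delta\le1/4m$. Substitute $y=(h,k,x-h-k)$ in the definition of $\|g_i\|_{(3)}$ and average over $h$ and $k$. By convexity, we may assume that
\[g_i(x)=\E_{h,k}\beta_i(h,k)\gamma_i(x-h,k)\gamma'_i(x-k,h)\]
with all factors 1-bounded. Write the variable in $\Lambda$ as $v+v'$, and substitute $h=h_i+L_i(v)$ and $k=k_i+L_i(v')$. For fixed $h_i$ and $k_i$, each $\gamma_i$ then depends only on $v'$ and each $\gamma_i'$ only on $v$. Two applications of the Cauchy--Schwarz inequality remove these factors. Averaging over the $h_i$ and $k_i$, and putting $\beta_1(x,y)=f(x+y)$ and $\mu_i=\mu_{\beta_i}$, we obtain
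\[\delta^4\le\E_{s,s'\in G^d}\prod_{i=1}^mB_{\beta_i}(L_i(s),L_i(s'))=\E_s\sum_\xi\prod_{i=1}^m\mu_i(L_i(s),\xi_i).\]
Here the sum is over those $(\xi_1,\dots,\xi_m)$ with $\sum_ia_{iv}\xi_i=0$ for all $v$.

Let $\tau=\delta^4/2m$. Each $\xi_i$ is determined by the others, so the terms in which the $i$th factor is less than $\tau$ contribute at most $\tau$. Independently for each $i$ and $x$, set $\xi_i(x)=\xi$ with probability $\mu_i(x,\xi)$ whenever this is at least $\tau$, and leave $\xi_i(x)$ undefined with the remaining probability. For some outcome, the partial functions $\xi_i$ satisfy \eqref{relation} on a set of density at least $\delta^4/2$.

By repeated use of Lemma \ref{nearly}, partition the domain of $\xi_i$ into a set of density at most $\tau/2$ and at most $\delta^{-O(1)}$ pieces on which $\xi_i$ is $\delta^{-O(1)}$-nearly linear. The exceptional sets affect a proportion at most $\delta^4/4$ of $G^d$. So we can choose one piece $E_i$ for each $i$, and a set $A\subset G^d$ of density at least $\delta^{O(m)}$, such that $L_i(A)\subset E_i$ and the $\xi_i$ satisfy \eqref{relation} on $A$. Each $E_i$ has density at least $\delta^{O(1)}$.

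Write $G=T_i+E_i-E_i$ with $|T_i|\le\delta^{-O(1)}$. For each $x$ choose a representation $x=t+e-e'$ and put $\psi_i(x)=\xi_i(e)-\xi_i(e')$. By near linearity, any signed sum of boundedly many values of $\psi_i$ and $\xi_i$, whose arguments have a given signed sum, takes at most $\delta^{-O(1)}$ values. This applies to the left-hand side of (A), and to $\psi_1-\xi_1$ on $E_1$.

To deal with (B), write $G^d=T+A-A$ with $|T|\le\delta^{-O(m)}$. If $h=t+s-s'$, then for each $t$ the quantity $\psi_i(L_i(h))-\xi_i(L_i(s))+\xi_i(L_i(s'))$ takes at most $\delta^{-O(1)}$ values. Hence $\sum_ia_{iv}\psi_i(L_i(h))$ takes at most $\delta^{-O(m)}$ values. Taking $h$ to be supported on one coordinate, we see that the $\psi_i$ form a $\delta^{-O(m)}$-approximate solution.

It follows that $\xi_1$ takes at most $\delta^{-O(mM)}$ values on $E_1$. If $\xi$ is the most popular one, then by \eqref{parseval},
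\[\|f\|_{U^2}^4\ge\E_x|\widehat{\partial_xf}(\xi)|^2\ge\delta^{O(mM)}.\]
The tensor power trick completes the proof.
\end{proof}

It is a familiar device to replace functions by dual functions one at a time; Manners \cite{M2} calls it stashing. That would cost a factor $2^m$ in the exponent. We can do better by treating many functions at once.

\begin{lemma}\label{rounds}
Suppose that the CS-complexity is at most 2, that the $f_i$ are 1-bounded and that $|\Lambda(f_1,\dots,f_m)|\ge\delta$. Then there are $g_i$ with $\|g_i\|_{(3)}\le1$ and $|\Lambda(f_1,g_2,\dots,g_m)|\ge\delta^{m^{O(\sqrt m)}}$.
\end{lemma}

\begin{proof}
Let $S\subset\{2,\dots,m\}$ index a linearly independent set of forms. Keep the other functions fixed, and choose $u_i$ ($i\in S$) with $\|u_i\|_2\le1$ so as to maximize $|\Lambda|$. Let $\lambda\ge\delta$ be the maximum. Then $u_i$ is a unimodular multiple of $\overline{R_i}/\lambda$, where $R_i$ is the dual function of the maximizing tuple.

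By independence, $|R_i|\le\prod_{k\in S\setminus\{i\}}\|u_k\|_1\le1$. So $\|u_i\|_\infty\le1/\delta$ for every $i\in S$. Lemma \ref{dual} now gives $\|u_i\|_{(3)}\le\delta^{-m}$. Replacing $f_i$ by $g_i=\delta^mu_i$ for all $i\in S$ leaves all the functions 1-bounded, with $|\Lambda|\ge\delta^{m^2+1}$.

By square-independence, any $k$ of the forms include at least $\sqrt k$ independent ones. Removing these reduces $\sqrt k$ by at least $1/2$. So $2\sqrt m$ rounds are enough to replace every function other than $f_1$.
\end{proof}

Lemmas \ref{leveltwo} and \ref{rounds} show that $N\le m^{O(\sqrt m)}M$ when the CS-complexity is at most 2.

\subsection{Systems of higher CS-complexity}

In general the dual functions have structure of higher degree. We must remove it at a cost that does not depend on the coefficients. In this subsection implied constants may depend on $m$ and on the degree $j\le m$.

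For $1\le q\le j$ and $z\in G^{q^j+1}$, put
\[f_{q,z}(x)=\overline{f(qx+z_0)}\prod_{l=1}^{q^j}f(x+z_l).\]
If $f$ is a polynomial phase of degree $j$, then $f_{q,z}$ has smaller degree. With this in mind, call a 1-bounded function $D$ \emph{$K$-pure} if $\|D_{q,z}\|_{(j)}\le K$ for all such $q$ and $z$. The next proof begins with the frequency functions of \cite{G}.

\begin{lemma}\label{pure}
Let $j\ge2$ and $\delta\le1/2$, and let $R$ be 1-bounded with $\|R\|_{U^{j+1}}\ge\delta$. Then $|\E RD|\ge\delta^{O(1)}$ for some $\delta^{-O(1)}$-pure function $D$.
\end{lemma}

\begin{proof}
Let $k=j-1$, and write $\partial_h=\partial_{h_1}\cdots\partial_{h_k}$ for $h\in G^k$. Since $\E_h\|\partial_hR\|_{U^2}^4\ge\delta^{O(1)}$, there are a set $E\subset G^k$ of density at least $\delta^{O(1)}$ and a function $\xi:E\to G$ with $|\widehat{\partial_hR}(\xi(h))|\ge\delta^{O(1)}$.

A \emph{line} will mean a subset of $G^k$ on which all coordinates but one are fixed. For each direction in turn, discard the lines on which $E$ has less than half its overall density. On each remaining line apply Lemma \ref{nearly} to $\beta(x,y)=g(x+y)$, where $g$ is the derivative of $R$ with respect to the fixed coordinates. We may therefore assume that $\xi$ is $\delta^{-O(1)}$-nearly linear on every line.

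Form a bipartite graph on two copies of $G^k$ by joining $P$ to $Q$ if the \emph{staircase} of points $(Q_1,\dots,Q_s,P_{s+1},\dots,P_k)$, $0\le s\le k$, lies in $E$. Let $\alpha$ be the density of $E$. Repeatedly emptying lines on which the density is less than $\alpha/2k$ removes at most half of $E$, so the graph has density at least $(\alpha/2)(\alpha/2k)^k$. By the result on paths, there is $E'\subset E$ of density at least $\delta^{O(1)}$, any two points of which are joined by at least $\delta^{O(1)}|G|^{5k}$ walks of length six.

Write $y=(y',y_j)$ with $y'\in G^k$, and let $P=qy'+c$ and $P'=y'+c'$, where $q\le j$ and $c,c'$ are constant. We claim that
\begin{equation}\label{claim}
\bigl\|1_{E'}(P)1_{E'}(P')\,\omega^{(q\xi(P)-q^j\xi(P'))\cdot y_j}\bigr\|_*\le\delta^{-O(1)}.
\end{equation}
Take $y'+d_1,\dots,y'+d_5$ as the intermediate vertices of a walk from $P$ to $P'$, with the $d_l$ random. Expanding each step into its staircase gives points $P=W_0,W_1,\dots,W_{6k}=P'$. Let $\rho(y')$ be the probability that they all lie in $E$. This is at least $\delta^{O(1)}$ when $P,P'\in E'$. Put $n_s=q^{1+\min(s,k)}$ and $\theta_s=n_{s-1}\xi(W_{s-1})-n_s\xi(W_s)$. The function in \eqref{claim} equals
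\[\frac{1_{E'}(P)1_{E'}(P')}{\rho(y')}\,\E_d\prod_{s=1}^{6k}1_E(W_{s-1})1_E(W_s)\,\omega^{\theta_s\cdot y_j}.\]
The first factor is at most $\delta^{-O(1)}$ and independent of $y_j$. Fix $d$, and suppose that step $s$ is in direction $a$. The line containing $W_{s-1}$ and $W_s$ does not depend on $y_a$, and the $a$th coordinate of $n_{s-1}W_{s-1}-n_sW_s$ is constant. So $\theta_s$ belongs to a list of $\delta^{-O(1)}$ values that does not depend on $y_a$, and its position in the list does not depend on $y_j$. The $s$th factor is therefore a sum of $\delta^{-O(1)}$ cylinder products, which proves \eqref{claim}.

By the choice of $\xi$, there is a cylinder product $\gamma$ such that $\Theta(y)=1_{E'}(y')\omega^{-\xi(y')\cdot y_j}\gamma(y)$ satisfies $|\E_yR(y_1+\dots+y_j)\Theta(y)|\ge\delta^{O(1)}$. Let $D(x)$ be the average of $\Theta(y)$ over $y_1+\dots+y_j=x$. Then $|\E RD|\ge\delta^{O(1)}$, and $D_{q,z}(y_1+\dots+y_j)$ is an average of products
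\[\overline{\Theta(qy+c_0)}\prod_{l=1}^{q^j}\Theta(y+c_l).\]
Multiply such a product by $\E_{c'}1_{E'}(y'+c')$, which is a constant of size at least $\delta^{O(1)}$. For each $c'$ we get a cylinder product times $q^j+1$ functions of the kind in \eqref{claim} or their conjugates: one with slope $q$ and $q^j$ with slope 1, so that the multiples of $\xi(P')$ cancel. Hence $D$ is $\delta^{-O(1)}$-pure.
\end{proof}

We also need to recover information about $R$ from the functions $R_{q,z}$. Call $F$ \emph{$(\epsilon,B)$-concentrated} if $\sum_{\xi\notin S}|\hat F(\xi)|^2\le\epsilon$ for some set $S$ of size at most $B$.

\begin{lemma}\label{descent}
Let $3\le j\le p$, $\epsilon\le1/2$ and $B\ge1$. Let $R\ne0$ be 1-bounded, and suppose that every $R_{q,z}$ is $(\epsilon,B)$-concentrated. Then $R$ is $(C\epsilon\|R\|_2^{-C},(B/\epsilon)^C)$-concentrated, where $C=O(1)$.
\end{lemma}

\begin{proof}
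Call a set \emph{small} if it has size $(B/\epsilon)^{O(1)}$. We start with an observation.

$(*)$ Let $u$ and $z$ be independent random variables, and let $\nu_{u,z}$ be measures on $G$ of mass at most 1. Suppose that the average mass outside a small set $A_z$ is $O(\epsilon)$, and likewise for a small set $A'_u$. Then the same is true for a fixed small set.

Indeed, let $B'$ bound the sizes of these sets, and let $S$ consist of the points that lie in $A_z$ with probability at least $\epsilon/B'$. Then $|S|\le B'^2/\epsilon$, and by independence the expected size of $(A_z\cap A'_u)\setminus S$ is at most $\epsilon$.

The equation $x^{j-2}=1$ has at most $j-2$ roots in $\F_p$, so we can choose $2\le q<j$ with $q^j\ne q^2$ in $\F_p$. Put $s=q^j$. Define a measure $\nu$ on pairs $(h,\xi)\in G^{s+1}\times G^{s+1}$ by choosing $h$ uniformly and giving $\xi$ the weight $\prod_{a=0}^s|\widehat{\partial_{h_a}R}(\xi_a)|^2$.

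Let $e\in\F_p^{s+1}$ and let $V$ be a subspace of $\F_p^{s+1}$. Say that $e$ is \emph{tame along $V$} if, outside a set of $\nu$-measure $O(\epsilon)$, the combination $e\cdot\xi\in G$ lies in a small set that depends only on the coset $h+V\otimes G$. We identify a vector with the subspace it spans. Tameness along $V$ is preserved by sums and differences. If $e$ is tame along $V$ and along $V'$, then it is tame along $V+V'$. This follows from $(*)$, because within a coset of $(V+V')\otimes G$ the two smaller cosets containing $h$ are independent. We shall use these rules $O(1)$ times.

Let $e_0,\dots,e_s$ be the standard basis. Since each $\partial_hR$ is concentrated, $e_a$ is tame along $e_{a'}$ whenever $a\ne a'$. Next, let
\[v=qe_0+e_1+\dots+e_s,\qquad e=-qe_0+e_1+\dots+e_s.\]
We show that $e$ is tame along $v$. Fix $c\in G^{s+1}$, put $h=c+vu$ with $u\in G$, and consider
\[F_{u,z}(x)=R_{q,z+c}(x+u)\overline{R_{q,z}(x)}=\overline{\partial_{h_0}R(qx+z_0)}\prod_{a=1}^s\partial_{h_a}R(x+z_a).\]
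By orthogonality in $z$, the average $\E_z|\widehat{F_{u,z}}(\theta)|^2$ is the total weight of those $\xi$ with $e\cdot\xi=\theta$. So, on average, all but $O(\epsilon)$ of the mass of $|\widehat{F_{u,z}}|^2$ lies in a small set depending only on $u$. By \eqref{parseval}, the same holds for a small set depending only on $z$. Now $(*)$ gives the assertion. The same argument with 1 in place of $q$ shows that $e_a-e_{a'}$ is tame along $e_a+e_{a'}$.

It follows from the rules that $e_1-e_a$ is tame along $v$ for $a\ge2$. Also, $e_1+\dots+e_q-e_0$ is tame along $e_a+e_0$ for $1\le a\le q$ and along $e_a$ for $a>q$, and hence along $v$. Therefore $q^je_1-qe_0$ and $qe_1-e_0$ are tame along $v$. So $(q^j-q^2)e_1$ is tame along $v$, and hence so is $e_1$. But $e_1$ is also tame along every other basis vector, so it is tame along the whole space.

Thus $\xi_1$ lies in a fixed small set $S$ outside a set of $\nu$-measure $O(\epsilon)$. By \eqref{parseval}, this says that
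\[\|R\|_2^{4s}\sum_\theta|\hat R(\theta)|^2\sum_{\xi\notin S}|\hat R(\theta+\xi)|^2=O(\epsilon).\]
Some translate of $S$ therefore has the required property.
\end{proof}

\begin{lemma}\label{induction}
Let $2\le j\le\min(m,p)$. If $\|w\|_2\le1$, then
\[|\Lambda(w,g_2,\dots,g_m)|\le\|\hat w\|_\infty^{c_m/M}\prod_{i\ge2}\|g_i\|_{(j+1)}.\]
\end{lemma}

\begin{proof}
We use induction on $j$. Suppose that $\|g_i\|_{(j+1)}\le1$ and $|\Lambda|\ge\delta$, where $\delta\le1/2$. By the tensor power trick it is enough to show that $\|\hat w\|_\infty\ge\delta^{O(M)}$.

Any two of the forms are independent, so the dual function at 2 is bounded by $\|w\|_1\le1$. It has correlation at least $\delta$ with $g_2$, so its $U^{j+1}$-norm is at least $\delta$. By Lemma \ref{pure} we can replace $g_2$ by a pure function. Doing this for each index in turn, we obtain $K$-pure functions $D_i$ with $|\Lambda(w,D_2,\dots,D_m)|\ge1/K$, where $2\le K\le\delta^{-O(1)}$. Let $R$ be their dual function at 1. Then $|\E wR|\ge1/K$, and $R$ and the $D_i$ have $L_2$-norm at least $1/K$.

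Suppose that $j=2$. The identity
\[D_i(x+x')\|D_i\|_2^2=\E_c\bigl[D_i(x+x')\overline{D_i(x+c)}\bigr]D_i(x+c),\]
with $x=y_1+y_2$ and $x'=y_3$, shows that $\|D_i\|_{(3)}\le K^3$. Here we decompose the bracket into cylinder products separately for each $y_3$. By Lemma \ref{dual}, $\|R\|_{(3)}\le K^{O(1)}$. Since $\Lambda(\overline R,D_2,\dots,D_m)\ge K^{-2}$, Lemma \ref{leveltwo} at the index $i$ gives a character $\chi$ with $|\E D_i\chi|\ge K^{-O(M)}$. Now
\[D_i(x)\overline{\E D_i\chi}=\E_c\bigl[D_i(x)\overline{D_i(x+c)}\bigr]\overline{\chi(x+c)},\]
so $\|D_i\|_{(2)}\le K^{O(M)}$. Hence $\|R\|_{(2)}\le K^{O(M)}$, and $\|\hat w\|_\infty\ge K^{-O(M)}$.

Suppose now that $j\ge3$. The function $R_{q,z}$ is an average of dual functions of tuples $(D_i)_{q,z^{(i)}}$: choose $v_a\in G^d$ independently at random subject to $L_1(v_a)=z_a$, and take $z^{(i)}_a=L_i(v_a)$. By purity and the inductive hypothesis,
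\[|\E w'R_{q,z}|\le K^m\|\widehat{w'}\|_\infty^{c_m/M}\]
whenever $\|w'\|_2\le1$. Take $\overline{w'}$ to be the part of the Fourier series of $R_{q,z}$ with coefficients smaller than $\tau$. This shows that $R_{q,z}$ is $(K^m\tau^{c_m/M},\tau^{-2})$-concentrated for every $\tau\in(0,1)$. Choosing $\tau=K^{-O(M)}$ small enough and applying Lemma \ref{descent}, we find that $R$ is $(1/4K^2,K^{O(M)})$-concentrated. Since $|\E wR|\ge1/K$, it follows that $\|\hat w\|_\infty\ge K^{-O(M)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{equiv} and \ref{main1}]
The lower bound in Theorem \ref{equiv} follows from Corollary \ref{lowerM}, and we have proved the upper bound for CS-complexity at most 2. In general the CS-complexity is at most $m$. If $p<m$, then $N=O_m(1)$ by \eqref{manners}. Otherwise, replace $f_2,\dots,f_m$ in turn by the conjugates of their dual functions. Each replacement at worst squares $|\Lambda|$, and by Lemma \ref{dual} the new functions satisfy $\|g_i\|_{(m+1)}\le1$. Lemma \ref{induction} with $j=m$ then gives $N\le C_mM$, since $\|\hat f_1\|_\infty\le\|f_1\|_{U^2}$.

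Theorem \ref{main1} follows from Theorem \ref{equiv}, Lemma \ref{easy}(i) and Corollary \ref{lowerl}.
\end{proof}

\section{Systems of $2d$ forms in $d$ variables}

Evaluating a polynomial in $\cP_k$ one operation at a time takes about $k^{r+1}$ steps. To prove Theorem \ref{main2} we must bring the cost down to $O(k)$. We do this by an entropy argument, which combines the choice of a minimizer, as in Petridis's proof of Pl\"unnecke's inequality \cite{P}, with the passage to fibres used in \cite{GGMT}.

A \emph{pair} $\bX=(X,W)$ consists of a random variable $X$ in a finite Abelian group and an auxiliary random variable $W$ with finitely many values. Its entropy is $H(\bX)=H(X\mid W)$. An endomorphism acts on a pair by acting on $X$. To add pairs, we take independent copies, add the first components and keep all the auxiliary variables. We write $\bX^{(s)}$ for the sum of $s$ independent copies of $\bX$. Adding a pair never decreases entropy. Also, $H(\bX^{(s)})$ is a concave function of $s\ge1$, by the inequality
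\[H(X+Y+Z)+H(X)\le H(X+Y)+H(X+Z)\]
for independent random variables \cite{KV}.

\begin{lemma}\label{entropy}
Let $T=(T_1,\dots,T_r)$ be commuting automorphisms of a finite Abelian group. Let $K\ge2$, and let $\Gamma$ be a non-empty set with
\[|\Gamma+\Gamma-\Gamma+T_1\Gamma+\dots+T_r\Gamma|\le K|\Gamma|.\]
Then for every $k\ge1$ there is a pair $\bX$, with $X$ taking values in $\Gamma$, such that $H(\bX)\ge\log|\Gamma|-k\log K$ and
\[H(\bX+P(T)\bX)\le H(\bX)+O_r(k\log K)\qquad\text{for all }P\in\cP_k.\]
\end{lemma}

\begin{proof}
For any pair $\bY$, define
\[S\bY=\bY+\bY-\bY+T_1\bY+\dots+T_r\bY,\qquad\Phi(\bY)=H(S\bY)-(1+1/k)H(\bY).\]
The uniform distribution on $\Gamma$ has $\Phi\le\log K-k^{-1}\log|\Gamma|$. Among pairs with values in $\Gamma$, choose $\bX$ so that $\Phi(\bX)$ satisfies this bound and is within $\epsilon$ of the infimum. We shall take $\epsilon$ sufficiently small in terms of $k$ and $r$. Since $H(\bX)$ is at most both $H(S\bX)$ and $\log|\Gamma|$, we have
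\[H(\bX)\ge\log|\Gamma|-k\log K,\qquad H(S\bX)-H(\bX)\le\log K.\]

Let $\bY=(Y,W')$ be any independent pair, and put $\bX'=(X,(W,W',X+Y))$. The chain rule gives
\begin{align*}
H(\bX')&=H(\bX)+H(\bY)-H(\bX+\bY),\\
H(S\bX')&\le H(S\bX)+H(S\bY)-H(S(\bX+\bY)).
\end{align*}
In the second line, the right-hand side is the entropy of $SX$ given $SX+SY$ and the auxiliary variables. The left-hand side is conditioned on more, namely on every copy of $X+Y$. Thus $\Phi(\bX')+\Phi(\bX+\bY)\le\Phi(\bX)+\Phi(\bY)$. But $\bX'$ takes values in $\Gamma$, so
\[\Phi(\bX+\bY)\le\Phi(\bY)+\epsilon.\]

If $U$ is a signed monomial in the $T_l$, then $\Phi(U\bY)=\Phi(\bY)$ for every $\bY$, so the last inequality holds with $U\bX$ in place of $\bX$. Now $S^j\bX$ is a sum of $(r+3)^j$ pairs of the form $U\bX$, so $\Phi(S^j\bX)\le\Phi(\bX)+(r+3)^j\epsilon$. Writing $\Delta_j=H(S^j\bX)-H(\bX)$, we deduce that
\[\Delta_{j+1}\le(1+1/k)\Delta_j+2\log K\]
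for $j=O_r(k)$. Hence $\Delta_j=O_r(k\log K)$ in this range. A signed monomial of total degree $e<j$ occurs at least $2^{j-e-1}$ times in $S^j$. So any sum of $2^{O_r(k)}$ pairs $U\bX$, with each $U$ of degree $O_r(k)$, has entropy at most $H(\bX)+O_r(k\log K)$.

Finally, write $P(T)=U_1+\dots+U_s$ as a sum of $s\le k^r2^k$ signed monomials. Let $\bY_l=U_l\bX^{(s)}$ and $\bY=\bX+\bY_1+\dots+\bY_s$, and let $X'$ be a further independent copy of $X$. Condition throughout on all the auxiliary variables. The variables $Y_l+U_lX'$ are independent given $X'$, so, in terms of mutual information,
\begin{align*}
H(\bY+P(T)\bX)-H(\bY)&=I(X';Y+P(T)X')\le\sum_lI(X';Y_l+U_lX')\\
&=s\bigl(H(\bX^{(s+1)})-H(\bX^{(s)})\bigr)\le H(\bX^{(s+1)})-H(\bX).
\end{align*}
Both $H(\bY)$ and $H(\bX^{(s+1)})$ are at most $H(\bX)+O_r(k\log K)$. Since $H(\bX+P(T)\bX)\le H(\bY+P(T)\bX)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
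Put the system in normal form. For fixed $u$ and $x$, the equations (B) say that the linear form $\sum_l\psi_l(a_{lu}x)L_l$ vanishes. Evaluate it at the columns of $b^{-1}$. Apart from constant terms involving the $\psi_l(0)$, this turns (B) into the equivalent equations
\begin{equation}\label{gale}
c_{iu}\psi_u(x)+\psi_{d+i}(b_{iu}x)=0\qquad(1\le i,u\le d).
\end{equation}
The cases $i=1$ and $u=1$ say that, with $\psi=\psi_1$,
\begin{equation}\label{multiples}
\psi_u=(c_{11}/c_{1u})\psi,\qquad\psi_{d+i}=-c_{i1}\psi,
\end{equation}
and then \eqref{gale} becomes $\psi(b_{iu}x)=b^*_{iu}\psi(x)$. In particular $b\ne b^*$, since otherwise $\psi(x)=x$ would give a non-zero solution of (A) and (B). So $\sigma=\sigma(\Lsys)$ is finite.

For the lower bound, let $2k+2<\sigma$. The formula $\psi(P(b))=P(b^*)$, for $P\in\cP_{2k+1}$, gives a well-defined injection on $Y_{2k+1}$. Extend it arbitrarily to $\F_p$. Then \eqref{multiples} defines a local solution of order $2k$, with $\psi_1(x)\ne0$ for every non-zero $x\in Y_{2k}$. Lemma \ref{local} gives $N\ge c_d\sigma$.

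For the upper bound, take a $K$-approximate solution, and let implied constants depend on $d$. The same manipulations show that $\psi(b_{iu}x)-b^*_{iu}\psi(x)$ takes at most $K^{O(1)}$ values. So Lemma \ref{entropy} applies, with $K^{O(1)}$ in place of $K$, to the graph $\Gamma\subset G\times G$ of $\psi$ and the automorphisms $(x,\xi)\mapsto(b_{iu}x,b^*_{iu}\xi)$ with $i,u\ge2$. Take $k=\sigma$, and let $P\in\cP_\sigma$ vanish at exactly one of $b$ and $b^*$.

Write $X=(x,\psi(x))$, and let $x'$ belong to an independent copy of the pair. The first component of $\bX+P(T)\bX$ is
\[\bigl(x,\ \psi(x)+P(b^*)\psi(x')\bigr)\qquad\text{or}\qquad\bigl(x+P(b)x',\ \psi(x)\bigr).\]
In either case its conditional entropy is at least $H(x\mid W)+H(\psi(x)\mid W)$. Therefore $H(\psi(x)\mid W)=O(\sigma\log K)$, and
\[H(x\mid\psi(x))\ge H(x\mid W)-H(\psi(x)\mid W)\ge\log|G|-O(\sigma\log K).\]
So $\psi$ is constant on a set of density at least $K^{-O(\sigma)}$. By Lemma \ref{easy}(ii), it takes at most $K^{O(\sigma)}$ values. The same follows for every $\psi_i$, since \eqref{multiples} holds up to errors with $K^{O(1)}$ values. Thus $M=O(\sigma)$, and Theorem \ref{equiv} completes the proof.
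\end{proof}

\begin{proof}[Proof of Corollary \ref{typical}]
We may assume that $p$ is large. We use the fact that a non-zero polynomial of total degree $e$ over $\F_p$ vanishes at a random point with probability at most $e/p$.

Squares of linear forms span a space of dimension $d(d+1)/2\ge2d$. So a random system is square-independent and in general position with probability $1-O(1/p)$. Given general position, its normal form $b$ is uniformly distributed on a subset of $\F_p^r$ of density $1-O(1/p)$, and $b^*$ has the same distribution.

If $k=\lfloor c(\log p)^{1/(r+1)}\rfloor$ with $c$ small, then $|\cP_k|\le\sqrt p$. The probability that a non-zero member of $\cP_k$ vanishes at $b$ or $b^*$ is then $O(k/\sqrt p)$. Outside this event, $\sigma>k$.

Now take $k=\lceil C(\log p)^{1/(r+1)}\rceil$, with $C$ such that $|\cP_k|\ge p$. Distinct members of $\cP_k$ are distinct mod $p$. So two random members agree at a random $b$ with probability $O(k/p)$. By Markov's inequality, $|Y_k|>\sqrt p$ for all but a proportion $O(k/\sqrt p)$ of $b$. Fix such a $b$, with $b\ne b^*$. For each $z\in\F_p$ the map $(y,y')\mapsto y-zy'$ is not injective on $Y_k^2$. Hence $z=P(b)/Q(b)$ for some $P,Q\in\cP_{k+1}$ with $Q(b)\ne0$.

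Suppose that $\sigma>C'k$, where $C'$ is large. We claim that every such representation also satisfies $z=P(b^*)/Q(b^*)$. The denominator is non-zero, and the claim is clear for $z=0$. If $P/Q$ represents $z$ and $P'/Q'$ represents $z+1$, then $P'Q-PQ'-QQ'$ vanishes at $b$, and therefore at $b^*$. So the claim follows by induction on $z$. Taking $P$ to be a coordinate and $Q=1$, we find that $b=b^*$, a contradiction. Thus $\sigma=O(k)$, and the result follows from Theorem \ref{main2}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{equiv} determines the exponent of every square-independent system up to a factor depending on $m$. However, we have evaluated $M$ to that accuracy only for $2d$ forms in general position. That case is special because (B) reduces to equations with two terms, which force the graph of $\psi_1$ to be almost invariant under commuting automorphisms. For $m>2d$ we have only the polynomial relationship of Theorem \ref{main1}, and we do not know the order of the typical exponent.

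Nor do we know the correct dependence on $m$. Lemma \ref{leveltwo} loses only a polynomial factor, and the whole of the factor $m^{O(\sqrt m)}$ otherwise comes from Lemma \ref{rounds}. A version of that lemma with a polynomial loss would give $N\le m^{O(1)}\log2L$ for all square-independent systems of CS-complexity at most 2.

Finally, one can ask the same questions for systems of true complexity greater than 1. Our proof of Lemma \ref{descent} relies on the orthogonality of characters, and we have not found a substitute for it in higher degrees.

\end{document}
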